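# Jones–Wassermann subfactors for infinitely many intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine for which regular open subsets of the circle with infinitely many components the known description of multi-interval Jones–Wassermann subfactors remains valid. For every completely rational conformal net, the condition is that the logarithmic cross ratios of the components be summable to the power $2h$, where $h$ is the least positive conformal weight. Under this condition we compute the dual canonical endomorphism and the dual principal graph. We also determine, for an arbitrary conformal net, when infinitely many local algebras generate an infinite tensor product.

## §0. Introduction

Let $\mathcal A$ be a conformal net on $S^1$, for example the net of $LSU(n)$ at level $m$. For an open set $E\subset S^1$, let $\mathcal A(E)$ be generated by the algebras of the intervals in $E$, and let $E'$ be the interior of the complement $E^c$. The inclusion $\mathcal A(E)\subset\mathcal A(E')'$ is the Jones–Wassermann inclusion.

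Suppose $E$ consists of $k$ intervals $I_i$ with disjoint closures. Then $\mathcal A(E)$ is the tensor product of the $\mathcal A(I_i)$. Building on [W], Xu [X] proved for $LSU(n)$ that the index is $S_{00}^{-2(k-1)}$ and that the dual canonical endomorphism is
$$\bigoplus_{\lambda}N_{\lambda}\;\lambda_1\otimes\lambda_2\otimes\cdots, \tag{0.1}$$
where $N_\lambda$ is the multiplicity of the vacuum in $\lambda_1\lambda_2\cdots$. Kawahigashi, Longo and Müger [KLM] extended this to all completely rational nets. By [LX] and [MTW], complete rationality just means that the two-interval index is finite. The preprint [O] establishes it for the net of every simple unitary strongly rational vertex operator algebra. All these results concern finitely many intervals. Here we remove that restriction.

Call an open set $E\ne\emptyset,S^1$ *regular* if $(E')'=E$. For finitely many components this says that their closures are disjoint. Let $E$ be regular with components $I_1,I_2,\dots$, and put $F_n=I_1\cup\dots\cup I_n$. The algebra of the closed set $E^c$ is $\mathcal A(E^c)=\bigcap_n\mathcal A(F_n')$. Define the Möbius invariants
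$$\eta(I,J)=\int_I\!\int_J\frac{|dz|\,|dw|}{|z-w|^2},\qquad \Sigma_h(E)=\sum_{i\ne j}\eta(I_i,I_j)^{2h}.$$

Let $\mathcal A$ be completely rational, and let $h$ be the least positive eigenvalue of $L_0$ in its irreducible sectors. Our main result, Theorem 3.4, is:

*$\mathcal A(E)$ is an infinite tensor product of the $\mathcal A(I_i)$, and is the range of a faithful normal conditional expectation on $\mathcal A(E^c)'$, if and only if $\Sigma_h(E)<\infty$. In that case the inclusion is irreducible and (0.1) holds, the sum being over finitely supported sequences $\lambda$.*

If $\partial E$ is countable, the same is true with $\mathcal A(E')'$ in place of $\mathcal A(E^c)'$. We show that this replacement is not possible for general $\partial E$. For $LSU(n)$ at level $m$ and countable $\partial E$, the Jones–Wassermann subfactor has a normal conditional expectation exactly when
$$\sum_{i\ne j}\eta(I_i,I_j)^{\frac{n^2-1}{n(n+m)}}<\infty .$$

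The idea is to compare the vacuum with a product state, as in Kakutani's theorem on product measures [K]. The exponent $2h$ is familiar from the long distance expansion for two intervals [CCT]. The difficulty is to obtain estimates that are uniform in the number and position of the intervals. We first bound a Hilbert norm of the vacuum on $n$ well separated intervals by $C^n$. We then cut each configuration along the long necks of its hyperbolic convex hull, gaining a factor $e^{-h\ell}$ for a neck of length $\ell$.

The first step uses the annulus operators of Henriques and Tener [HT1, HT2]. The closest earlier result is their theorem [HT3] that each genus zero surface defines a bounded operator in the vacuum sector. We also need the charged sectors, and control of the constants.

In §1 we fix notation and introduce the norm. §2 contains the estimates for finitely many intervals. In §3 we prove a special case, treat countable boundaries, and then prove the main theorem. §4 lists what remains open.

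## §1. Preliminaries

### 1.1. Nets and intervals

Conformal nets are local, irreducible, diffeomorphism covariant and nontrivial. We write $\Omega$ for the vacuum vector, $\omega$ for the vacuum state and $U$ for the projective representation of $\mathrm{Diff}(S^1)$. We use freely the Reeh–Schlieder theorem, Haag duality, additivity and the split property [MTW]. Completely rational nets are strongly additive.

A *family* $F$ is a finite set of open intervals with disjoint closures. We identify it with its union. We treat two cases at once.

**(R)** $\mathcal A$ is completely rational, $\Lambda$ is its set of irreducible sectors, and $\mathcal B(F)=\mathcal A(F')'$.

**(V)** $\mathcal A$ is arbitrary, $\Lambda$ contains only the vacuum sector $0$, and $\mathcal B(F)=\mathcal A(F)$.

In both cases $h$ is the least positive eigenvalue of $L_0$ on $\bigoplus_{\nu\in\Lambda}\mathcal H_\nu$, and $\Sigma=\Sigma_h$. The kernel of $L_0$ on this space is $\mathbb C\Omega$. Constants $C,c>0$ depend only on the net and may change from line to line.

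Let $g_I$ be the hyperbolic geodesic in the unit disc $\mathbb D$ joining the endpoints of $I$. Let $\ell(I,J)$ be the distance from $g_I$ to $g_J$. For disjoint intervals $\eta=2\log\coth(\ell/2)$, and this is the length of the orthogonal projection of $g_I$ to $g_J$. In particular,
$$4e^{-\ell}\le\eta\le5e^{-\ell}<1\qquad(\ell\ge2).\tag{1.1}$$

### 1.2. Finitely many intervals

Let $F=\{I_1,\dots,I_n\}$, so that $\mathcal A(F)\cong\bigotimes\mathcal A(I_i)$. For $\nu\in\Lambda$ choose an endomorphism $\rho_{i,\nu}$ in the sector $\nu$, localized in a closed subinterval of $I_i$, with $\rho_{i,0}=\mathrm{id}$. For $\lambda\in\Lambda^n$ put $\rho_\lambda=\prod\rho_{i,\lambda_i}$, let $d_\lambda=\prod d_{\lambda_i}$ be its statistical dimension, and put
$$V_\lambda=\{T\in\mathcal B(F):T\rho_\lambda(a)=aT\ \text{ for all }a\in\mathcal A(F)\}.$$
This is a Hilbert space with inner product $T\tilde T^*\in\mathbb C$.

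We use the following facts from [KLM], which are trivial in case (V). The inclusion $\mathcal A(F)\subset\mathcal B(F)$ is irreducible of finite index. The space $V_\lambda$ is the space of intertwiners from the representation $\rho_\lambda$ to the vacuum representation, so $\dim V_\lambda=N_\lambda$. Finally,
$$\mathcal B(F)=\bigoplus_\lambda V_\lambda\,\mathcal A(F).$$

The unique conditional expectation $\mathcal E_F:\mathcal B(F)\to\mathcal A(F)$ kills $V_\lambda$ for $\lambda\ne0$. Hence these expectations are compatible with omitting or shrinking intervals, and with diffeomorphisms. If $\lambda\neq0$ and $V_\lambda\ne0$, then $\lambda$ has at least two nonzero entries. Put
$$\psi_F=(\omega\otimes\dots\otimes\omega)\circ\mathcal E_F .$$

Let $I\in F$, and enclose the other members in an interval $J$ with $\bar I\cap\bar J=\emptyset$. Then $\mathcal E_{\{I,J\}}$ fixes $V_\lambda$ if the label of $I$ is $0$, and kills it otherwise. So it restricts to a conditional expectation
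$$\mathcal E^I:\mathcal B(F)\to\mathcal A(I)\otimes\mathcal B(F\setminus\{I\}).$$
Applying $\omega$ to the first factor and repeating, we get $\psi_F$-preserving conditional expectations $P_S:\mathcal B(F)\to\mathcal B(S)$ for all $S\subset F$. Here $\mathcal B(\emptyset)=\mathbb C$.

### 1.3. A Hilbert norm

Let $\psi$ be a faithful normal state on a von Neumann algebra, with GNS vector $\Psi$ and modular operator $\Delta$. For an operator $x$ and a normal functional $\varphi$, put
$$\|x\|_\psi=\|\Delta^{1/4}x\Psi\|,\qquad \|\varphi\|_\psi=\sup\{|\varphi(x)|:\|x\|_\psi\le1\}.$$
Since $\|x\|_\psi^4\le\psi(x^*x)\psi(xx^*)$, we have $\|\varphi\|\le\|\varphi\|_\psi$. The dual norm is multiplicative on tensor products. It is unchanged when a functional on a subalgebra is extended by a $\psi$-preserving conditional expectation.

The next fact is known from the theory of sandwiched Rényi divergences [J].

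**Lemma 1.3.1.** *If $0\le\varphi'\le\varphi$, then $\|\varphi'\|_\psi\le\|\varphi\|_\psi$.*

*Proof.* Assume the right side is finite, and let $k$ be the density of $\psi$ in Haagerup's $L^1$ space. The density of $\varphi$ is $k^{1/4}\zeta k^{1/4}$, with $\zeta\ge0$ and $\|\zeta\|_2=\|\varphi\|_\psi$. Apply the commutant Radon–Nikodym theorem to the vector $k^{1/4}\zeta^{1/2}$. It shows that $\varphi'$ has density $k^{1/4}\zeta^{1/2}y\zeta^{1/2}k^{1/4}$ with $0\le y\le1$. Now use Hölder's inequality. ∎

Let $\rho$ be an irreducible endomorphism of dimension $d<\infty$ localized in $I$. Let $R$ intertwine $\mathrm{id}$ with $\bar\rho\rho$, with $R^*R=d$. The left inverse of $\rho$ is $\Phi_\rho=d^{-1}R^*\bar\rho(\cdot)R$. Define $\Delta_{\rho,I}$ by letting $\Delta_{\rho,I}^{it}$ be the dilation of $I$ with parameter $-2\pi t$ in the representation $\rho$. Thus $\Delta_{\rho,I'}=\Delta_{\rho,I}^{-1}$.

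Longo's theorem [L] identifies $\Delta_{\rho,I}$ with $d$ times the relative modular operator of $\omega\Phi_\rho$ and $\omega$. That is, $\mathcal A(I)\Omega$ is a core for $\Delta_{\rho,I}^{1/2}$, and
$$\|\Delta_{\rho,I}^{1/2}a\Omega\|^2=d\,\omega\Phi_\rho(aa^*)=\|\bar\rho(a^*)R\Omega\|^2 .\tag{1.2}$$

**Lemma 1.3.2.** *The completion of $\mathcal B(F)$ in $\|\cdot\|_{\psi_F}$ is identified with $\bigoplus_\lambda V_\lambda\otimes\mathcal H_{\lambda_1}\otimes\dots\otimes\mathcal H_{\lambda_n}$ by*
$$Ta_1\cdots a_n\mapsto d_\lambda^{-1/2}\,T\otimes\bigotimes_i\Delta_i^{1/4}a_i\Omega,\qquad \Delta_i=\Delta_{\rho_{i,\lambda_i},I_i}.$$

*Proof.* Let $T,\tilde T\in V_\lambda$. Since the inclusion is irreducible of finite index, Frobenius reciprocity gives (see [ILP])
$$\mathcal E_F(\tilde T^*T)=d_\lambda^{-1}T\tilde T^*,\qquad \mathcal E_F(Ta\tilde T^*)=T\tilde T^*\,\Phi_{\rho_\lambda}(a).$$
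Both left sides vanish when $T,\tilde T$ have different labels. The first formula identifies the GNS space, by the stated map with the $\Delta_i$ omitted. The second formula and (1.2) show that the modular operator and $\bigoplus 1\otimes\bigotimes\Delta_i$ have the same quadratic form on a common core. ∎

For $S\subset F$, consider the tensors whose $i$-th factor is orthogonal to the vacuum vector of $\mathcal H_0$ when $I_i\in S$, and equal to it otherwise. These subspaces form an orthogonal decomposition. Let $w(S)\in[0,\infty]$ be the norm of $\omega$ on the subspace belonging to $S$. It does not depend on $F$. We have $w(\emptyset)=1$ and $w(\{I\})=0$. Whenever $\|\omega\|_{\psi_F}<\infty$,
$$\|\omega\|_{\psi_F}^2=\sum_{S\subset F}w(S)^2,\qquad \|\omega-\omega P_{F_0}\|_{\psi_F}^2=\sum_{S\subset F,\ S\not\subset F_0}w(S)^2.\tag{1.3}$$

### 1.4. Two intervals

**Lemma 1.4.1.** *Let $\sigma_1,\sigma_2$ lie in conjugate sectors $\nu,\bar\nu\in\Lambda$ and be localized in closed subintervals of $J$ and $J'$. Let $v$ be a coisometry intertwining $\sigma_1\sigma_2$ with $\mathrm{id}$. There is an antiunitary $\Theta$ such that*
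$$\omega(vb_1b_2)=d_\nu^{-1/2}\big\langle\Delta_{\sigma_1,J}^{1/4}b_1\Omega,\ \Theta\Delta_{\sigma_2,J'}^{1/4}b_2\Omega\big\rangle$$
*for $b_1\in\mathcal A(J)$ and $b_2\in\mathcal A(J')$. If $\sigma_1=\sigma_2=\mathrm{id}$ and $v=1$, then $\Theta\Omega=\Omega$.*

*Proof.* Put the point at infinity at an endpoint of $J$. Write $v^*=d_\nu^{-1/2}uR$, where $R$ belongs to $\sigma_2$ and the unitary $u$ intertwines $\bar\sigma_2$ with $\sigma_1$. Then $b_2^*v^*\Omega=d_\nu^{-1/2}u\,\mathsf S b_2\Omega$, where $\mathsf Sb\Omega=\bar\sigma_2(b^*)R\Omega$.

By the conjugate equations, $\mathsf S^{-1}$ is the analogous operator for $\bar\sigma_2$. So (1.2) gives the polar decompositions
$$\mathsf S=\Theta_0\Delta_{\sigma_2,J'}^{1/2}=\Delta_{\bar\sigma_2,J'}^{-1/2}\Theta_0 .$$
Since $u\Delta_{\bar\sigma_2,J'}^{-1}u^*=\Delta_{\sigma_1,J}$, we may take $\Theta=u\Theta_0$. ∎

**Lemma 1.4.2.** *Let $\{I,K\}$ be a family and $\ell=\ell(I,K)$.*

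*(1) $w(\{I,K\})^2=\sum_{\nu\in\Lambda}d_\nu\operatorname{Tr}_{\mathcal H_\nu}e^{-2\ell L_0}-1$.*

*(2) Fix a sector $\nu$ in which $h$ is an eigenvalue. For large $\ell$ there is a self-adjoint contraction $x_{IK}\in\mathcal B(\{I,K\})$ with*
$$\omega(x_{IK})\ge c\,\eta(I,K)^h,\qquad P_{\{I\}}x_{IK}=P_{\{K\}}x_{IK}=0 .$$
*If $\nu\ne0$, then also $\mathcal E_{\{I,K\}}x_{IK}=0$.*

*Proof.* We may assume that $K=J'$ and $I=gJ$, where $J$ is the upper semicircle and $g$ is the translation by $\ell$ along the vertical diameter. In every positive energy representation, $\Delta_J^{1/4}U(g)\Delta_J^{-1/4}\subset e^{-\ell L_0}$ [BDL, §2].

Use the notation of Lemma 1.4.1. The unitary $z=U_{\sigma_1}(g)U(g)^*\in\mathcal A(J)$ intertwines the $g$-translate of $\sigma_1$ with $\sigma_1$. Hence
$$x=vz\,U(g)b_1U(g)^*\,b_2$$
lies in the summand $(\nu,\bar\nu)$ of $\mathcal B(\{I,K\})$, and such elements are total in it. Lemma 1.4.1 gives
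$$\omega(x)=d_\nu^{-1/2}\big\langle e^{-\ell L_0}\Delta_{\sigma_1,J}^{1/4}b_1\Omega,\ \Theta\Delta_{\sigma_2,J'}^{1/4}b_2\Omega\big\rangle .$$
With Lemma 1.3.2 this proves (1).

For (2), choose contractions $b_1,b_2$, independent of $\ell$, for which the coefficient of $e^{-h\ell}$ is nonzero. If $\nu=0$, choose them with $\omega(b_1)=\omega(b_2)=0$. Multiply $x$ by a phase and take its real part. ∎

## §2. The vacuum state on many intervals

### 2.1. Local factorization

Let $D\subset\mathbb D$ be a smooth Jordan domain which coincides with $\mathbb D$ near $\bar F$. Choose $\phi\in\mathrm{Diff}(S^1)$ agreeing on $F$ with a Riemann map $D\to\mathbb D$, and put
$$\omega_D(x)=\omega(U(\phi)xU(\phi)^*),\qquad x\in\mathcal B(F).$$
This does not depend on the choices. Indeed $\omega$ is Möbius invariant, and a diffeomorphism fixing $F$ pointwise is implemented in $\mathcal A(F')$.

Henriques and Tener represent the semigroup of univalent self-maps of $\bar{\mathbb D}$, smooth up to the boundary, by bounded operators $\pi(f)$ on the vacuum Hilbert space ([HT1], [HT2, §4.4], [HT3, §2]). We use their result in the following form.

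For a smooth positively oriented Jordan curve $\gamma:S^1\to\mathbb C$, fix a Riemann map $f_\gamma$ from $\mathbb D$ to its inside. Put $U_\gamma=U(\gamma^{-1}f_\gamma)$ and $\Omega_\gamma=U_\gamma\Omega$. Suppose the inside of $\gamma_0$ is contained in that of $\gamma_1$, the curves being allowed to touch. Put
$$Y(\gamma_1,\gamma_0)=U_{\gamma_1}\pi(f_{\gamma_1}^{-1}f_{\gamma_0})U_{\gamma_0}^* .$$
Then:

- $Y(\gamma_2,\gamma_1)Y(\gamma_1,\gamma_0)=Y(\gamma_2,\gamma_0)$, and $Y(z,qz)=q^{L_0}$.
- $Y(\gamma_1,\gamma_0)\Omega_{\gamma_0}=\Omega_{\gamma_1}$.
- If $\gamma_0=\gamma_1$ on an interval $I$, then $Y(\gamma_1,\gamma_0)$ commutes with $\mathcal A(I)$, and so lies in $\mathcal A(I')$.

The last two are Lemmas 4.18 and 4.19 of [HT2].

Identify $\mathbb D$ with the upper half-plane $\mathbb H$. Put $I^1=(-1,1)$ and $I^2=\{|x|>8\}\cup\{\infty\}$. Fix smooth Jordan domains $D^1,D^2\subset\mathbb H$ with
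$$\mathbb H\cap\{|z|<4\}\subset D^1\subset\{|z|<5\},\qquad \mathbb H\cap\{|z|>7\}\subset D^2\subset\{|z|>6\}.$$

**Proposition 2.1.1.** *On $\mathcal B(I^1\cup I^2)$ we have $\omega\le C\,(\omega_{D^1}\otimes\omega_{D^2})\circ\mathcal E_{\{I^1,I^2\}}$.*

The proof recovers the vacuum by averaging over rotations. A similar device produces the point insertions of [HT2].

*Proof.* Return to the disc, with $i\sqrt{30}$ as origin. A diameter now separates $\bar D^1$ from $\bar D^2$. So there are $r>0$ and disjoint closed arcs $K_1,K_2$ with
$$\bar D^k\subset\{2r\le|z|\le1,\ z/|z|\in K_k\}.$$
Choose families $J=\{J_1,J_2\}$ and $\tilde J=\{\tilde J_1,\tilde J_2\}$ with $K_k\subset J_k$ and $\bar J_k\subset\tilde J_k$.

Let $\xi$ represent $\psi_{\tilde J}$ in the natural cone of $(\mathcal B(\tilde J),\Omega)$. Then $\langle\xi,\Omega\rangle>0$, and
$$\langle\xi,\Omega\rangle\,\Omega=\frac1{2\pi}\int_0^{2\pi}(re^{i\theta})^{L_0}\xi\,d\theta .$$
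For small $|\theta|$, the vector $\xi_\theta=e^{i\theta L_0}\xi$ induces $\psi_J$ on $\mathcal B(J)$. Cover the circle of angles by finitely many short arcs. It then suffices to show, for each fixed $q=re^{i\theta_0}$ and all small $|\theta|$, that
$$\|xq^{L_0}\xi_\theta\|^2\le C_q\,(\omega_{D^1}\otimes\omega_{D^2})\big(\mathcal E_{\{I^1,I^2\}}(x^*x)\big).\tag{2.1}$$

Choose a smooth $\varrho:S^1\to[r,1]$, equal to $1$ on $K_1\cup K_2$ and to $r$ off $J_1\cup J_2$. Choose a smooth real function $\beta$ with $\beta(r)=1$ and $\beta=0$ on $[2r,1]$. The curve
$$\gamma(z)=\varrho(z)e^{i\theta_0\beta(\varrho(z))}z$$
is the image of a star-shaped curve under a twist of the annulus, so it is a Jordan curve. Let $\gamma_k$ equal $\gamma$ on $J_k$ and $qz$ elsewhere. Put $B_k=Y(\gamma_k,qz)\in\mathcal A(J_k)$. Then
$$Y(\gamma,qz)=Y(\gamma,\gamma_1)B_1=Y(\gamma,\gamma_2)B_2,$$
with $Y(\gamma,\gamma_1)\in\mathcal A(J_2)$ and $Y(\gamma,\gamma_2)\in\mathcal A(J_1)$. Comparing these two elementary tensors shows that $Y(\gamma,qz)$ is a scalar multiple of $B_1B_2$.

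Next, raise $\varrho$ to $1$ on the two arcs complementary to $K_1\cup K_2$, one after the other. This writes $Y(z,\gamma)$ as a product of two operators localized in those arcs. So $Y(z,\gamma)$ commutes with $x\in\mathcal B(I^1\cup I^2)$. Therefore
$$\|xq^{L_0}\xi_\theta\|^2\le C_q\|xB_1B_2\xi_\theta\|^2=C_q\,(\varphi_1\otimes\varphi_2)(\mathcal E_J(x^*x)),$$
where $\varphi_k$ is the vector state of $B_k\Omega=\Omega_{\gamma_k}$.

Finally, $D^k$ lies inside $\gamma_k$. Parametrize $\partial D^k$ by a curve $\delta_k$ which is the identity on $I^k$. Then $\Omega_{\gamma_k}=Y(\gamma_k,\delta_k)\Omega_{\delta_k}$, and $Y(\gamma_k,\delta_k)$ commutes with $\mathcal A(I^k)$. Thus $\varphi_k\le C_q\omega_{D^k}$ on $\mathcal A(I^k)$, which gives (2.1). ∎

### 2.2. An exponential bound

Write $\mathrm{hm}_D(z,I)$ for harmonic measure, extended by zero for $z\notin D$. Map $\mathbb D$ conformally to the strip $0<\operatorname{Im}w<\pi$, with $I$ going to $\mathbb R$. In this coordinate define
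$$\mathcal L(I)=\{0<\operatorname{Im}w<3\pi/4\},\qquad O(I)=\{|\operatorname{Im}w|<\pi/2\}.$$
Thus $\mathcal L(I)=\{\mathrm{hm}_{\mathbb D}(\cdot,I)>1/4\}$, and $O(I)$ is the round disc containing $I$ whose boundary extends $g_I$.

For real $f\in C_c^\infty(I)$, let $Q_D(f)$ be the Dirichlet integral of the harmonic function on $D$ with boundary values $f$ on $I$ and $0$ elsewhere. It decreases as $D$ grows. For a strip of height $a$ it equals $\int p\coth(ap)|\hat f(p)|^2dp$. Put
$$\kappa(f)=\int\frac{p}{\sinh\pi p}|\hat f(p)|^2dp .$$
Let $G_D$ be the operator representing $Q_D-Q_{\mathbb D}$ with respect to the inner product $\kappa$. If $\mathcal L(I)\subset D$, then
$$0\le G_D\le\sup_p\frac{\sinh(\pi p/4)}{\sinh(3\pi p/4)}=\frac13 .\tag{2.2}$$
By Plancherel's theorem, a square integrable holomorphic differential $u\,dw$ on $O(I)$ satisfies
$$\Big|\int_If\,u\,dw\Big|^2\le\kappa(f)\int_{O(I)}|u|^2.\tag{2.3}$$

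**Lemma 2.2.1.** *If $\mathcal L(I)\subset D$, then $\|\omega_D\|_\omega\le\exp(C\operatorname{Tr}G_D)$ on $\mathcal A(I)$.*

*Proof.* The vector representing $\omega_D$ lies in the vacuum space of the Virasoro subnet. So $\omega_D$ is invariant under the vacuum-preserving expectation onto that subnet, and its norm can be computed there. Hence the norm depends on $\mathcal A$ only through the central charge (see [C]). It is at least $1$ and is multiplicative. By tensoring with a Virasoro net we may make the central charge an integer. It is therefore enough to treat the $U(1)$ current net.

There the Weyl operators can be normalized so that $\omega_D(W(f))=e^{-Q_D(f)/2}$. The modular operator is second quantized. The one-particle norm is given by $\int 2p(1-e^{-2\pi p})^{-1}|\hat f|^2dp$, and the one-particle modular operator is $e^{-2\pi p}$. Hence $\Delta^{1/4}W(f)\Omega$ is identified with $e^{-Q_{\mathbb D}(f)/2}\operatorname{Exp}(f)$ in the Fock space over $\kappa$.

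The functional $\omega_D$ sends $\operatorname{Exp}(f)$ to $e^{-\kappa(G_Df,f)/2}$. Its norm is $\det(1-G_D^2)^{-1/4}$, which is at most $e^{\operatorname{Tr}G_D}$ by (2.2). ∎

Choose $L>8$ so large that
$$\mathrm{hm}_{\mathbb H}(z,\{|x|>L\})\le\tfrac1{20}\mathrm{hm}_{\mathbb H}(z,I^1)\qquad(z\in\mathbb H,\ |z|\le8).\tag{2.4}$$
This is possible because the left side is $O(\operatorname{Im}z/L)$ and the right side is at least $c\operatorname{Im}z$. Fix $\ell_0\ge2$ with $5e^{-\ell_0}<(L+2)^{-2}$. Call a family *separated* if all its distances $\ell(I,J)$ are at least $\ell_0$.

**Proposition 2.2.2.** *If $F$ is separated, then $\|\omega\|_{\psi_F}\le C^{|F|}$.*

*Proof.* We remove the intervals one at a time, shrinking a domain $\Pi$ as we go. Initially $\Pi=\mathbb D$.

*Step 1: removing an interval.* Map $\Pi$ conformally onto $\mathbb D$. The images of two remaining intervals $I,J$ have $\eta$ equal to $\pi\int_I\partial_n\mathrm{hm}_\Pi(\cdot,J)$, which is at most $\eta(I,J)$. Let $I$ have the shortest image. Every other image is at distance more than $L$ times this length from it, since otherwise $\eta\ge(L+2)^{-2}$.

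Compose with a Cayley transform centred at the image of $I$, and then with a dilation. We obtain a conformal map $\Phi:\Pi\to\mathbb H$ with $\Phi(I)=I^1$ and $\Phi(J)\subset\{|x|>L\}$ for the other remaining $J$. Put
$$D_I=\Phi^{-1}(D^1),\qquad \Pi^+=\Phi^{-1}(D^2).$$
Proposition 2.1.1 and diffeomorphism covariance give $\omega_\Pi\le C(\omega_{D_I}\otimes\omega_{\Pi^+})\circ\mathcal E^I$. Remove $I$ and replace $\Pi$ by $\Pi^+$. After $|F|$ steps,
$$\omega\le C^{|F|}\Big(\bigotimes_{I\in F}\omega_{D_I}\Big)\circ\mathcal E_F.\tag{2.5}$$

*Step 2: the lenses survive.* Let $J$ remain after the step that removes $I$. By (2.4) and the maximum principle,
$$\mathrm{hm}_\Pi(\cdot,J)-\mathrm{hm}_{\Pi^+}(\cdot,J)\le\tfrac1{20}\mathrm{hm}_\Pi(\cdot,I)\le\tfrac1{20}\mathrm{hm}_{\mathbb D}(\cdot,I).$$
The intervals $I$ are disjoint, so the total loss over all steps is at most $1/20$. Thus $\mathrm{hm}_\Pi(\cdot,J)>1/5$ on $\mathcal L(J)$ as long as $J$ has not been removed. In particular $\mathcal L(J)\subset\Pi$. At the step that removes $I$, it follows that
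$$\Phi(\mathcal L(I))\subset\{|z|<\cot(\pi/10)\},\qquad \Phi(\mathcal L(J))\subset\{|z|>8\}\quad(J\ne I).\tag{2.6}$$
Since $\cot(\pi/10)<4$, we have $\mathcal L(I)\subset D_I$.

*Step 3: the traces.* Let $\chi:D^1\to\mathbb H$ be a Riemann map which is finite on $(-4,4)$. For $f$ supported in $I^1$,
$$Q_{D^1}(f)-Q_{\mathbb H}(f)=\frac1\pi\iint\Big(\frac1{(x-y)^2}-\frac{\chi'(x)\chi'(y)}{(\chi(x)-\chi(y))^2}\Big)f(x)f(y)\,dx\,dy .$$
By reflection the kernel is holomorphic on $\{|z|<4\}^2$. Its Taylor series writes it as $\sum u_m\otimes v_m$ with $\sum\|u_m\|\|v_m\|<\infty$, the norms being $L^2$ norms on $\{|z|<\cot(\pi/10)\}$. In the coordinate $-1/z$ the same holds for $D^2$, with norms of differentials on $\{|z|>8\}$.

The form $Q_{D_J}-Q_{\mathbb D}$ is the sum of the increments $Q_{\Pi^+}-Q_\Pi$ from the steps before $J$ is removed, and one last increment $Q_{D_J}-Q_\Pi$. At each step $\Phi$ extends by reflection to the discs $O(J)$ of the remaining intervals, and their images are disjoint. By (2.3), (2.6) and Cauchy–Schwarz, the trace norms of the increments $Q_{\Pi^+}-Q_\Pi$ at that step add up to at most
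$$\sum_m\sum_J\|u_m\|_{L^2(\Phi O(J))}\|v_m\|_{L^2(\Phi O(J))}\le\sum_m\|u_m\|\|v_m\|=C.$$
The last increment is bounded in the same way. Hence $\sum_J\operatorname{Tr}G_{D_J}\le C|F|$.

The proposition follows from (2.5) and Lemmas 1.3.1 and 2.2.1. ∎

In particular, the traces in Lemma 1.4.2(1) are finite for $\ell=\ell_0$. Therefore
$$w(\{I,J\})\le Ce^{-h\ell(I,J)}\qquad(\ell(I,J)\ge\ell_0).\tag{2.7}$$

### 2.3. Cutting along necks

Let $S$ be separated. A *neck* of $S$ is a partition $S=S_1\cup S_2$ into nonempty sets contained in disjoint intervals $J_1,J_2$ with $\ell(J_1,J_2)\ge2\ell_0$. We take $J_1,J_2$ minimal.

Let $o$ be the point on the common perpendicular of $g_{J_1}$ and $g_{J_2}$ at distance $\ell_0$ from $g_{J_2}$. Let $J\supset J_1$ be the interval whose geodesic crosses this perpendicular orthogonally at $o$. The families
$$S_1^+=S_1\cup\{J'\},\qquad S_2^+=S_2\cup\{J\}$$
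are separated.

**Lemma 2.3.1.** $w(S)\le w(S_1)w(S_2)+w(S_1^+)w(S_2^+)$.

*Proof.* For each $\nu$ choose $\sigma_1,\sigma_2,v$ as in Lemma 1.4.1, with $\sigma_k$ localized in $J_k$. Write a labelling of $S$ as $\lambda=(\lambda^1,\lambda^2)$. Let $T_k\in\mathcal A(J_k)$ run over an orthonormal basis of coisometries intertwining $\rho_{\lambda^k}$ with $\sigma_k$. As $\nu$ also varies, the products $vT_1T_2$ form an orthonormal basis of $V_\lambda$. Define
$$m_{T_1}\Big(\bigotimes_{S_1}\Delta_i^{1/4}a_i\Omega\Big)=d_{\lambda^1}^{1/2}\,\Delta_{\sigma_1,J}^{1/4}T_1\prod_{S_1}a_i\,\Omega ,$$
and define $m_{T_2}$ likewise, using $J'$.

By Lemmas 1.3.2 and 1.4.1, the functional $\omega$ for the family $S_1^+$ is
$$vT_1\otimes\xi_1\otimes\xi\mapsto\langle m_{T_1}\xi_1,\Theta\xi\rangle .$$
So $m_{T_1}$ is Hilbert–Schmidt by Proposition 2.2.2. Restrict it to tensors orthogonal to the vacuum in every factor. Write the restriction as $m^0_{T_1}+m^\perp_{T_1}$, where $m^0_{T_1}$ is its component along the vacuum vector and is zero for $\nu\ne0$. Then
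$$w(S_1)^2=\sum\|m^0_{T_1}\|_{HS}^2,\qquad w(S_1^+)^2=\sum\|m^\perp_{T_1}\|_{HS}^2,$$
and similarly for $S_2$. For the family $S$ the functional is
$$vT_1T_2\otimes\xi_1\otimes\xi_2\mapsto d_\nu^{-1/2}\langle m_{T_1}\xi_1,\Theta m_{T_2}\xi_2\rangle .$$
It splits into an $m^0$ part and an $m^\perp$ part. Since $d_\nu\ge1$, their norms are at most the two stated products. ∎

A *closed walk* in $S$ is a cyclic sequence of at least two members, consecutive ones being distinct. A step from $I$ to $K$ costs $\ell(I,K)+1$. For $|S|\ge2$, let $\tau(S)$ be the least total cost of a collection of closed walks in $S$ that visits every member.

**Lemma 2.3.2.** *(1) For a neck, $\tau(S)\le\tau(S_1^+)+\tau(S_2^+)$.*

*(2) If $S$ has no neck, then $\tau(S)\le C|S|$.*

*Proof.* (1) By (1.1), every $g_I$ with $I\in S$ projects to $g_J$ within distance $1/2$ of $o$. So for distinct $I,K\in S$,
$$\ell(I,K)+1\le(\ell(I,J)+1)+(\ell(J,K)+1).$$
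Take optimal collections for $S_1^+$ and $S_2^+$. Regard $J$ and $J'$ as one vertex, and join all walks through it into one. Delete the visits to this vertex and merge consecutive repetitions. The cost does not increase. The new walk visits both $S_1$ and $S_2$, so it is a closed walk in $S$.

(2) Let $t(I)=\min_{K\ne I}\ell(I,K)$. Walking from each member to its nearest neighbour and back gives $\tau(S)\le2\sum(t(I)+1)$. We bound $\sum t(I)$ by the area of the convex hull $\mathcal P$ of all endpoints, which is $(2|S|-2)\pi$.

Fix $\varepsilon>0$ so small that the arcs of radius $\varepsilon$ about $\pm1$ have $\ell\ge2\ell_0$. Fix $t_0\ge1$ such that a geodesic at distance at least $t_0$ from $0$ cuts off an arc shorter than $\varepsilon$.

Consider the perpendicular from $g_I$ to the geodesic of its nearest neighbour. Let $z$ be a point on it whose distance from $g_I$ lies in $[t_0,t(I)/2-1]$. Then $z\in\mathcal P$, and $z$ is at distance at least $t_0$ from every $g_K$. Move $z$ to $0$ and the perpendicular into the real axis. All members of $S$ are now shorter than $\varepsilon$, and two of them contain $-1$ and $1$.

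As there is no neck, some endpoint is at distance at least $\varepsilon$ from $\pm1$. By convexity, $\mathcal P$ meets the hyperbolic unit ball about $z$ in area at least $c$. Spacing such points $z$ two units apart, we find area at least $c\,t(I)-C$ in the open $t(I)/2$-neighbourhood of $g_I$. These neighbourhoods are pairwise disjoint, so $\sum t(I)\le C|S|$. ∎

**Proposition 2.3.3.** *There is $B\ge1$ such that $w(S)\le B^{|S|}e^{-h\tau(S)/2}$ for every separated $S$ with $|S|\ge2$.*

*Proof.* Put $u(S)=w(S)e^{h\tau(S)/2}$, and $u=0$ on singletons. Since $\tau$ is subadditive on disjoint unions, the two lemmas give, for every neck,
$$u(S)\le u(S_1)u(S_2)+u(S_1^+)u(S_2^+).\tag{2.8}$$
By (2.7), $u$ is bounded on pairs. If $S$ has no neck, then $u(S)\le C^{|S|}$ by Proposition 2.2.2 and Lemma 2.3.2(2).

Suppose $|S|\ge3$ and every neck has a singleton side. Taking that side as $S_1$ in (2.8) gives $u(S)\le Cu(S_2^+)$. The family $S_2^+$ arises by enlarging one member of $S$. This destroys the chosen neck and creates no new one. After at most $|S|$ steps no neck is left, so again $u(S)\le C^{|S|}$.

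Choose $B$ so large that $u\le B/2$ on pairs, and $u(S)\le\frac12B^{|S|-2}$ for the families with $|S|\ge3$ just treated. We prove the latter bound for all $|S|\ge3$ by induction. In the remaining case there is a neck with $n_k=|S_k|\ge2$. Then $u(S_k)$ and $u(S_k^+)$ are both at most $\frac12B^{n_k-1}$, and (2.8) gives $u(S)\le\frac12B^{|S|-2}$. ∎

### 2.4. The distance from the product state

**Proposition 2.4.1.** *There is $\delta>0$ such that, for every family $F$ with $\Sigma(F)\le\delta$ and every $F_0\subset F$,*
$$\|\omega-\omega P_{F_0}\|_{\psi_F}^2\le C\sum_{I\in F\setminus F_0}\ \sum_{J\in F,\,J\ne I}\eta(I,J)^{2h}.$$
*In particular $\|\omega\|_{\psi_F}\le C$.*

*Proof.* Let $M$ be the symmetric matrix with zero diagonal and $M_{IJ}=B^2e^{-h\ell(I,J)}$. For small $\delta$, the family $F$ is separated and $\|M\|_{HS}\le1/2$.

Give a closed walk the weight $\prod M_{IJ}$, the product being over its steps. The total weight of all closed walks is at most $\sum_{k\ge2}\operatorname{Tr}M^k\le1/2$. The total weight of those visiting $I$ is at most
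$$\sum_{k\ge2}(M^k)_{II}\le2\sum_JM_{IJ}^2 .$$

An optimal collection for $S$ consists of distinct walks, has at least $|S|$ steps, and determines $S$. By Proposition 2.3.3, $w(S)^2$ is at most the product of the weights of its walks. Hence
$$\sum_{S\ni I}w(S)^2\le2e^{1/2}\sum_JM_{IJ}^2 .$$
Sum over $I\in F\setminus F_0$, and use (1.1) and (1.3). ∎

We take $\delta$ small enough that Lemma 1.4.2(2) applies whenever $\eta^{2h}\le\delta$.

**Proposition 2.4.2.** *Let $F$ be a family with $\Sigma(F)\ge\delta$.*

*(1) In case (R), if $h$ occurs in a non-vacuum sector, then $\|\omega-\omega\mathcal E_F\|\ge c$ on $\mathcal B(F)$.*

*(2) In case (V), $\|\omega-\varphi\|\ge c$ for every normal product state $\varphi$ on $\mathcal A(F)$.*

*Proof.* Shrinking the intervals decreases these norms, so we may assume $\Sigma(F)=\delta$.

In (1), let $\omega'=\omega\mathcal E_F$ and let $\mathcal G$ be the set of all pairs in $F$. In (2), split $F$ into two parts so that the set $\mathcal G$ of crossing pairs carries at least half of $\Sigma(F)$. A random splitting achieves this on average. Let $\omega'$ be the product of the restrictions of $\omega$ to the two parts. Then $\|\omega-\omega'\|\le3\|\omega-\varphi\|$.

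In both cases it suffices to bound $\|\omega-\omega'\|$ from below. Also $\|\omega'\|_{\psi_F}\le C$ by Proposition 2.4.1. Put
$$X=\sum_{\{I,J\}\in\mathcal G}\eta(I,J)^hx_{IJ}.$$
Then $\omega(X)\ge c\delta$ and $\omega'(X)=0$.

In the expansion of $\psi_F(X^4)$, a term vanishes if some interval $I$ occurs in only one of the four pairs, as one sees by applying $P_{F\setminus\{I\}}$. The other terms fall into finitely many patterns, in each of which every summation variable occurs in at least two factors. Cauchy–Schwarz in one variable at a time gives $\psi_F(X^4)\le C\delta^2$.

Hence $\|X^2\|_{\psi_F}\le C\delta$, and $(\omega+\omega')(X^2)\le C\delta$. Cauchy–Schwarz for the spectral measures of $X$ now gives
$$c\delta^2\le|\omega(X)-\omega'(X)|^2\le\|\omega-\omega'\|\,(\omega+\omega')(X^2)\le C\delta\,\|\omega-\omega'\|.\qquad∎$$

## §3. Jones–Wassermann subfactors for infinitely many intervals

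Let $E$ be the union of intervals $I_1,I_2,\dots$ with disjoint closures. Put $F_n=\{I_1,\dots,I_n\}$ and $\mathcal B(E)=\bigvee_n\mathcal B(F_n)$. In case (R) we have $\mathcal B(E)=\mathcal A(E^c)'$. From now on labels $\lambda$ are finitely supported sequences.

We say that $\mathcal A(E)$ *factorizes* if, for some normal states $\varphi_i$, there is an isomorphism $\mathcal A(E)\cong\bigotimes_i(\mathcal A(I_i),\varphi_i)$ which is the identity on each $\mathcal A(I_i)$.

### 3.1. The case of a small sum

**Proposition 3.1.1.** *Suppose $\Sigma(E)\le\delta$. Then:*

*(1) $\mathcal A(E)$ factorizes with $\varphi_i=\omega$, and the $\mathcal E_{F_n}$ extend to a faithful normal conditional expectation $\mathcal E:\mathcal B(E)\to\mathcal A(E)$.*

*(2) The inclusion $\iota:\mathcal A(E)\to\mathcal B(E)$ is irreducible, with dual canonical endomorphism $\bigoplus_\lambda N_\lambda\rho_\lambda$.*

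*(3) The sectors $[\iota\rho_{1,\nu}]$, $\nu\in\Lambda$, are irreducible and distinct. Moreover $[\iota\rho_\lambda]=\bigoplus_\nu N_\lambda^\nu[\iota\rho_{1,\nu}]$, where $N_\lambda^\nu$ is the multiplicity of $\nu$ in $\lambda_1\lambda_2\cdots$.*

*Proof.* The $\psi_{F_n}$ define a state $\psi$ on $\bigcup_n\mathcal B(F_n)$. Let $\mathcal M$ be the weak closure in its GNS representation, and let $\mathcal N\subset\mathcal M$ be generated by the $\mathcal A(I_i)$. We first prove the assertions for $\mathcal N\subset\mathcal M$.

The modular groups of the $\psi_{F_n}$ are compatible, because the $P_{F_n}$ preserve $\psi$. So $\psi$ is faithful on $\mathcal M$, and $\mathcal N=\bigotimes(\mathcal A(I_i),\omega)$. By Takesaki's theorem the $P_{F_n}$ extend normally to $\mathcal M$, and the $\mathcal E_{F_n}$ extend to a faithful normal expectation $\mathcal E:\mathcal M\to\mathcal N$.

The space $L^2(\mathcal M)$ is the orthogonal sum of the closures of the $V_\lambda\mathcal N$. Since $aT=T\rho_\lambda(a)$, the summand for $\lambda$ consists of $N_\lambda$ copies of the $\mathcal N$-bimodule of $\rho_\lambda$. This gives the formula in (2).

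Suppose $y\in\mathcal M$ intertwines $\rho_{1,\nu}$ with $\rho_{1,\nu'}$ on $\mathcal N$. Let $0\ne T\in V_\lambda$ with $\lambda\ne0$, and choose $j\ne1$ with $\lambda_j\ne0$. Then $\mathcal E(T^*y)$ intertwines $\mathrm{id}$ with $\rho_{j,\lambda_j}$ on the tensor factor $\mathcal A(I_j)$, so it is zero. Thus $y\in\mathcal N$. It follows that $y$ is scalar if $\nu=\nu'$ and zero otherwise. In particular the inclusion is irreducible, and $\mathcal M$ is a factor. The decomposition in (3) holds because the intertwiners from $\rho_{1,\nu}$ to $\rho_\lambda$ lie in some $\mathcal B(F_n)$.

By Proposition 2.4.1, on $\bigcup_m\mathcal B(F_m)$ we have
$$\|\omega-\omega P_{F_n}\|^2\le C\sum_{i>n}\sum_{j\ne i}\eta(I_i,I_j)^{2h}\longrightarrow0 .$$
So $\omega$ extends to a normal state on $\mathcal M$. As $\Omega$ is cyclic for $\mathcal A(I_1)$, the GNS representation of this state is a normal homomorphism of $\mathcal M$ onto $\mathcal B(E)$. It is an isomorphism because $\mathcal M$ is a factor. ∎

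**Lemma 3.1.2.** *If $E$ is regular and $\Sigma(E)<\infty$, there is a diffeomorphism $\phi$ with $\Sigma(\phi E)<\delta$.*

*Proof.* Put $\infty$ in $E'$, so that $E$ is a bounded subset of $\mathbb R$. Choose $n$ with $\Sigma(E)-\Sigma(F_n)<\delta/2$. By regularity, each gap of $F_n$ meets $E'$. So there is a family $\{J_1,\dots,J_n\}$ of bounded intervals covering $E$, with $I_k\subset J_k$.

Let $\phi$ contract each $J_k$ affinely about its midpoint by a factor $\varepsilon$. Pairs of components in the same $J_k$ keep their $\eta$, and contribute less than $\delta/2$. For all other pairs $\eta$ is multiplied by $O(\varepsilon^2)$, uniformly. ∎

### 3.2. Necessity of the condition

If $\Sigma(E)=\infty$, there is $k$ such that
$$\Sigma(E_n)=\infty\quad\text{for all }n\ge k,\qquad E_n=I_k\cup\bigcup_{i>n}I_i .\tag{3.1}$$
Indeed, if $\sum_{j\ne k}\eta(I_k,I_j)^{2h}$ diverges for some $k$, take that $k$. Otherwise any $k$ will do.

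**Theorem 3.2.** *Let $\mathcal A$ be any conformal net, and $h_0$ the least positive eigenvalue of $L_0$ in its vacuum sector. For regular $E$, the algebra $\mathcal A(E)$ factorizes if and only if $\Sigma_{h_0}(E)<\infty$.*

*Proof.* We are in case (V). Factorization is invariant under diffeomorphisms, so §3.1 gives sufficiency.

Suppose $\mathcal A(E)$ factorizes. Then the normal state $\omega$ is a norm limit of states $\omega_n\otimes\bigotimes_{i>n}\varphi_i$, with $\omega_n$ normal on $\mathcal A(F_n)$. These restrict to product states on $\mathcal A(E_n)$. If the sum diverges, this contradicts (3.1) and Proposition 2.4.2(2). ∎

**Lemma 3.2.1.** *In case (R), suppose $h$ occurs in a non-vacuum sector. If some faithful normal conditional expectation $\mathcal E:\mathcal B(E)\to\mathcal A(E)$ kills every $V_\lambda$ with $\lambda\ne0$, then $\Sigma(E)<\infty$.*

*Proof.* Suppose (3.1) holds, and let $y\in\bigcap_n\mathcal B(E_n)$. Let $0\ne T\in V_\lambda$ with $\lambda\ne0$. For large $n$ the label $\lambda$ is not supported in $E_n$, since it has two nonzero entries. As $\mathcal E$ extends the $\mathcal E_F$, we get $\mathcal E(T^*y)=0$.

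Hence $\mathcal E(x^*(y-\mathcal Ey))=0$ for all $x\in\mathcal B(E)$, and faithfulness gives $y\in\mathcal A(E)$. So the normal functional $\omega-\omega\mathcal E$ vanishes on $\bigcap_n\mathcal B(E_n)$. By weak compactness of the unit ball, its norm on $\mathcal B(E_n)$ tends to zero. This contradicts Proposition 2.4.2(1). ∎

### 3.3. Countable boundary

In this section we are in case (R), and $E$ is regular and bounded in $\mathbb R$.

**Lemma 3.3.1.** *Let $\Sigma(E)<\infty$, $p\in\partial E$ and $\varepsilon>0$. There are arbitrarily short open intervals $K\ni p$ such that $E\cup K$ is regular and $\Sigma(E\cup K)\le\Sigma(E)+\varepsilon$.*

*Proof.* Let $p=0$ and $s=2h$. We use the following observation. For nonnegative numbers $y_j$ having a largest one,
$$\text{the sum of all but the largest is at most }\Big(\sum_{i\ne j}y_iy_j\Big)^{1/2}.\tag{3.2}$$
At most one component has $0$ as an endpoint. If there is one, call it $I_*$.

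*Choice of a scale.* Put $\alpha_j(t)=\int_{I_j}t(t^2+y^2)^{-1}dy$. Then $\alpha_i\alpha_j\le\eta(I_i,I_j)$. By dominated convergence, $\sum_{i\ne j}(\alpha_i\alpha_j)^s\to0$ as $t\to0$. By (3.2), the sum of all but the largest of the $\alpha_j^s$ tends to $0$.

If $I_*$ exists, its $\alpha$ tends to $\pi/2$, so it is eventually the largest. If not, then $\liminf_{t\to0}\max_j\alpha_j(t)=0$. Otherwise the index of the largest would be locally constant for small $t$, hence constant, whereas each $\alpha_j(t)$ tends to $0$. In either case, along a sequence $t\to0$,
$$\sum_{I_j\ne I_*}\alpha_j(t)^s\to0.\tag{3.3}$$

*Choice of the endpoints.* For a closed interval $W$ put $x_j(W)=|I_j\cap W|/|W|$, and
$$\mu(W)=\sum_j x_j(W)^s,\qquad \sigma(W)=\sum_{i\ne j}\eta(I_i\cap W,I_j\cap W)^s .$$
By (3.2), all but the largest term of $\mu(W)$ add up to at most $\sigma(W)^{1/2}$.

Suppose $\mu(W)<10^{-s}$, and cut $W$ into ten equal parts. The largest piece $I_j\cap W$ meets at most two of them, and the values of $\sigma$ on the parts add up to at most $\sigma(W)$. So one of the eight inner parts, say $W^+$, satisfies
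$$\sigma(W^+)\le\sigma(W)/2,\qquad \mu(W^+)\le10^s\sigma(W)^{1/2}.$$

Let $W_0=[t,2t]$. If $W_0\subset I_*$, let $b$ be its midpoint. Otherwise $\mu(W_0)\to0$ by (3.3), and $\sigma(W_0)\to0$ by dominated convergence. For small $t$ in our sequence we can therefore define $W_{m+1}=W_m^+$ for all $m$, and
$$\mu(W_{m+1})\le10^s2^{-m/2}\sigma(W_0)^{1/2}.$$
Let $b$ be the common point of the $W_m$. Outside $W_{m+1}$ we have $|y-b|\ge|W_m|/100$. Hence
$$\beta_j:=\int_{I_j\cap W_0}\frac{dy}{|y-b|}\le100\sum_mx_j(W_m).$$
The triangle inequality in $\ell^s$ (for the $s$-th power of the norm if $s<1$) gives $\sum\beta_j^s\to0$. In particular, $b$ lies in the closure of no component.

Choose $a\in[-2t,-t]$ in the same way, with integrals $\beta_j'$, and put $K=(a,b)$. Each endpoint of $K$ lies in $I_*$ or in the closure of no component. So $E\cup K$ is regular. Its components are $K$ (or $K\cup I_*$) and the $I_j$ disjoint from $K$. For these $I_j$,
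$$\eta(K,I_j)=\int_{I_j}\frac{(b-a)\,dy}{|y-a||y-b|}\le C(\alpha_j+\beta_j+\beta_j').$$
Thus $\sum_j\eta(K,I_j)^s\to0$. Since $\eta(K\cup I_*,I_j)\le\eta(I_*,I_j)+\eta(K,I_j)$, the lemma follows. ∎

**Proposition 3.3.2.** *Suppose $\partial E$ is countable.*

*(1) The inclusion $\mathcal A(E)\subset\mathcal A(E')'$ is irreducible. Any normal conditional expectation for it is faithful and kills every $V_\lambda$ with $\lambda\ne0$.*

*(2) If $\Sigma(E)<\infty$, then $\mathcal A(E')'=\mathcal B(E)$.*

*Proof.* (1) We claim that $\mathcal A(J\setminus\partial E)=\mathcal A(J)$ for every interval $J$. Consider the points of $J$ having no neighbourhood whose algebra lies in $\mathcal A(J\setminus\partial E)$. They form a relatively closed countable set. By additivity and strong additivity it has no isolated points, so it is empty. This proves the claim, and irreducibility follows.

The support of a normal expectation $\mathcal E$ lies in the relative commutant, so $\mathcal E$ is faithful. Let $T\in V_\lambda$, with $\lambda\ne0$ supported in $F_n$. Cover $E$ by a family $\mathcal J=\{J_1,\dots,J_n\}$ as in Lemma 3.1.2. The element $y=\mathcal E(T)\in\mathcal A(\mathcal J)$ satisfies $y\rho_\lambda(a)=ay$ for $a\in\mathcal A(E)$ and for $a\in\mathcal A(E')$. By the claim this holds for all $a\in\mathcal A(\mathcal J)$. But $\rho_\lambda$ is a nontrivial irreducible sector of $\mathcal A(\mathcal J)$, so $y=0$.

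(2) By Lemma 3.1.2 we may assume $\Sigma(E)<\delta$. Fix $n$ and a small $\varepsilon>0$. By regularity, we can mark a point of $E'$ within $\varepsilon$ of each endpoint of $I_1,\dots,I_n$.

Enumerate $\partial E$. Apply Lemma 3.3.1 successively to each point not yet covered, with errors adding up to less than $\varepsilon$, and avoiding the marked points. By compactness, $\bar E$ is covered after finitely many steps. The resulting set is a family $\mathcal J$ with $\Sigma(\mathcal J)\le\Sigma(E)+\varepsilon\le\delta$. It has distinct members $J_i\supset I_i$, $i\le n$, lying in the $\varepsilon$-neighbourhoods of the $I_i$.

Let $x$ be a contraction in $\mathcal A(E')'\subset\mathcal B(\mathcal J)$, and put $x_{n,\varepsilon}=P_{\{J_1,\dots,J_n\}}(x)$. For contractions $a,b\in\mathcal A(I_1)$, Proposition 2.4.1 gives
$$|\omega(a(x-x_{n,\varepsilon})b)|^2\le C\big(\Sigma(E)-\Sigma(F_n)+\varepsilon\big).$$
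Let $x_n$ be a weak limit point as $\varepsilon\to0$. It commutes with the algebra of every closed interval in $F_n'$, so $x_n\in\mathcal B(F_n)$. By the estimate and the Reeh–Schlieder theorem, $x_n\to x$ weakly. Hence $x\in\mathcal B(E)$. The reverse inclusion is clear. ∎

**Example 3.3.3.** Some hypothesis on $\partial E$ is needed, for every completely rational net. By adding tiny intervals one at a time, construct a dense open set $\tilde E$ whose components have disjoint closures, with $\Sigma(\tilde E)\le\delta$. By Proposition 3.1.1, $\mathcal A(\tilde E)$ is a type III factor.

Let $E$ consist of the middle thirds of these components. Then $E$ is regular, $\Sigma(E)\le\delta$, and $E\cup E'\subset\tilde E$. So the relative commutant of $\mathcal A(E)\subset\mathcal A(E')'$ contains $\mathcal A(\tilde E)'\ne\mathbb C$, while $\mathcal A(E)\subset\mathcal A(E^c)'$ is irreducible.

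### 3.4. General case

**Theorem 3.4.** *Let $\mathcal A$ be a completely rational conformal net, and $h$ the least positive eigenvalue of $L_0$ in its irreducible sectors. Let $E\subset S^1$ be a regular open set with components $I_1,I_2,\dots$. The following are equivalent.*

*(a) $\sum_{i\ne j}\eta(I_i,I_j)^{2h}<\infty$.*

*(b) $\mathcal A(E)$ factorizes, and there is a faithful normal conditional expectation $\mathcal A(E^c)'\to\mathcal A(E)$.*

*If they hold, then:*

*(1) The inclusion $\iota:\mathcal A(E)\to\mathcal A(E^c)'$ is an irreducible inclusion of factors. Its dual canonical endomorphism is*
$$\bigoplus_{\lambda\ \mathrm{finitely\ supported}}N_\lambda\;\lambda_1\otimes\lambda_2\otimes\cdots .$$

*(2) For each irreducible sector $\nu$, the inclusion $\pi_\nu(\mathcal A(E))\subset\pi_\nu(\mathcal A(E^c))'$ is given by $\iota\rho_{1,\nu}$ and is irreducible. The sectors $[\iota\rho_{1,\nu}]$ are distinct, and the dual principal graph is determined by*
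$$[\iota\rho_\lambda]=\bigoplus_\nu N_\lambda^\nu\,[\iota\rho_{1,\nu}].$$

*If $\partial E$ is countable, all of this also holds with $\mathcal A(E')$ in place of $\mathcal A(E^c)$. If in addition $h$ occurs in a non-vacuum sector, then (a) is equivalent to the existence of a normal conditional expectation $\mathcal A(E')'\to\mathcal A(E)$.*

*Proof.* Assume (a). The assertions (b), (1) and (2) are invariant under diffeomorphisms, so they follow from Lemma 3.1.2 and Proposition 3.1.1. For (2), realize $\pi_\nu$ as $\rho_{1,\nu}$, which is the identity on $\mathcal A(E^c)\subset\mathcal A(I_1')$.

Assume (b). If $h$ occurs in the vacuum sector, Theorem 3.2 gives (a). Otherwise let $T\in V_\lambda$ with $\lambda_j\ne0$. The expectation of $T$ intertwines $\rho_{j,\lambda_j}$ with $\mathrm{id}$ on the tensor factor $\mathcal A(I_j)$, so it is zero. Lemma 3.2.1 now gives (a).

Let $\partial E$ be countable. Under (a), the two commutants coincide by Proposition 3.3.2(2). Conversely, a faithful normal expectation on $\mathcal A(E')'$ restricts to one on $\mathcal A(E^c)'$. The last assertion follows from Proposition 3.3.2(1) and Lemma 3.2.1. ∎

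The net of $LSU(n)$ at level $m$ is completely rational [X, KLM]. It has $h_0=1$. Its least positive conformal weight is that of the vector representation, $h=\frac{n^2-1}{2n(n+m)}$.

**Corollary 3.4.1.** *Let $\mathcal A$ be the net of $LSU(n)$ at level $m$, and let $E$ be regular with countable boundary. The Jones–Wassermann subfactor $\mathcal A(E)\subset\mathcal A(E')'$ has a normal conditional expectation if and only if*
$$\sum_{i\ne j}\eta(I_i,I_j)^{\frac{n^2-1}{n(n+m)}}<\infty,$$
*and its dual canonical endomorphism is then (0.1). The algebra $\mathcal A(E)$ factorizes if and only if $\sum_{i\ne j}\eta(I_i,I_j)^2<\infty$.*

For example, let $E=\bigcup_{j\ge2}(j,j+j^{-\beta})\subset\mathbb R\cup\{\infty\}$ with $\beta>0$. Here $\eta(I_i,I_j)$ is comparable to $(ij)^{-\beta}|i-j|^{-2}$. For $LSU(2)$ at level $m$, the algebra factorizes exactly when $\beta>1/4$, and the expectation exists exactly when $\beta>(2m+1)/3$.

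## §4. Conclusions

For finitely many intervals, the Jones–Wassermann subfactor depends only on their number. For infinitely many, the same description holds precisely up to a geometric threshold, and the threshold detects the least conformal weight of the theory.

Two questions are not settled here. First, when $h$ occurs only in the vacuum sector, we have characterized factorization together with a conditional expectation, but not the existence of an expectation alone. Second, for uncountable $\partial E$ we do not know exactly when $\mathcal A(E')=\mathcal A(E^c)$. Example 3.3.3 shows that summability does not suffice.

## References

[BDL] D. Buchholz, C. D'Antoni and R. Longo, *Nuclearity and thermal states in conformal field theory*, Comm. Math. Phys. **270** (2007), 267–293.

[C] S. Carpi, *On the representation theory of Virasoro nets*, Comm. Math. Phys. **244** (2004), 261–284.

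[CCT] P. Calabrese, J. Cardy and E. Tonni, *Entanglement entropy of two disjoint intervals in conformal field theory II*, J. Stat. Mech. (2011), P01021.

[HT1] A. Henriques and J. Tener, *Integrating positive energy representations of the Virasoro algebra to the semigroup of annuli*, arXiv:2506.08684.

[HT2] A. Henriques and J. Tener, *Every conformal net has an associated unitary VOA*, arXiv:2507.20735.

[HT3] A. Henriques and J. Tener, *A genus zero functorial CFT associated to the vacuum sector of a conformal net*, arXiv:2608.24437.

[ILP] M. Izumi, R. Longo and S. Popa, *A Galois correspondence for compact groups of automorphisms of von Neumann algebras with a generalization to Kac algebras*, J. Funct. Anal. **155** (1998), 25–63.

[J] A. Jenčová, *Rényi relative entropies and noncommutative $L_p$-spaces*, Ann. Henri Poincaré **19** (2018), 2513–2542.

[K] S. Kakutani, *On equivalence of infinite product measures*, Ann. of Math. **49** (1948), 214–224.

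[KLM] Y. Kawahigashi, R. Longo and M. Müger, *Multi-interval subfactors and modularity of representations in conformal field theory*, Comm. Math. Phys. **219** (2001), 631–669.

[L] R. Longo, *An analogue of the Kac–Wakimoto formula and black hole conditional entropy*, Comm. Math. Phys. **186** (1997), 451–479.

[LX] R. Longo and F. Xu, *Topological sectors and a dichotomy in conformal field theory*, Comm. Math. Phys. **251** (2004), 321–364.

[MTW] V. Morinelli, Y. Tanimoto and M. Weiner, *Conformal covariance and the split property*, Comm. Math. Phys. **357** (2018), 379–406.

[O] OpenAI, *Strongly rational unitary vertex operator algebras and conformal nets*, preprint (2026), github.com/openai/math.

[W] A. Wassermann, *Operator algebras and conformal field theory III*, Invent. Math. **133** (1998), 467–538.

[X] F. Xu, *Jones–Wassermann subfactors for disconnected intervals*, Commun. Contemp. Math. **2** (2000), 307–347; arXiv:q-alg/9704003.
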